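\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ns}{\mathrm{ns}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Near-sunflowers and focal families: removing the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Holzman showed that the largest family of binary vectors of length $n$ with no near-sunflower, or no focal family, of size $r$ has $2^{(1-\varepsilon)n}$ members, with $\varepsilon$ between roughly $1/r$ and $(\log r)/r$. We prove that the correct order is $1/r$. We also improve their upper and lower bounds by exponential factors for every $r\ge4$, and obtain larger families with no ordinary sunflower.
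\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{sunflower} of size $r$, a notion due to Erd\H{o}s and Rado~\cite{ER}, consists of $r$ distinct sets all of whose pairwise intersections coincide. Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured that a family of subsets of $[n]$ with no such sunflower is exponentially smaller than $2^n$, and this was recently proved by Buci\'c, He and Lee~\cite{BHL}. Earlier, Alon and Holzman~\cite{AH} had proved the analogous statement for two related configurations, which are the subject of this paper.

We identify subsets of $[n]$ with binary vectors. We write $x\sd y$ for the set of coordinates in which $x$ and $y$ differ, and $d(x,y)$ for its size. Logarithms are to base $2$ unless indicated.

\begin{definition}
Distinct vectors $x^{(1)},\dots,x^{(r)}\in\{0,1\}^n$ form a \emph{near-sunflower} of size $r$ if there is a vector $z$, called a \emph{center}, for which the \emph{petals} $x^{(j)}\sd z$ are pairwise disjoint. Equivalently, the number of ones in each coordinate is $0$, $1$, $r-1$ or $r$.
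\end{definition}

\begin{definition}
A near-sunflower is a \emph{focal family} if one of its own members, the \emph{focus}, is a center.
\end{definition}

Let $g^{\ns}_r(n)$ and $g^{\ff}_r(n)$ be the largest sizes of subsets of $\{0,1\}^n$ containing no near-sunflower, respectively no focal family, of size $r$. The corresponding rates are
\[
R^{\ns}_r=\limsup_{n\to\infty}\frac{\log g^{\ns}_r(n)}{n},\qquad
R^{\ff}_r=\limsup_{n\to\infty}\frac{\log g^{\ff}_r(n)}{n}.
\]
In these terms the main theorem of~\cite{AH} gives
\begin{equation}\label{eq:AH}
R^{\ns}_r\le R^{\ff}_r\le 1-\frac1{r-1},\qquad
R^{\ns}_r\ge 1-\frac{\log(r+1)}{r-1},\qquad
R^{\ff}_r\ge 1-\frac{\log r}{r-1}.
\end{equation}
Thus the deficiency $1-R$ was known up to a factor of $\log r$. Alon and Holzman expressed the belief that their upper bound is not tight. Huang, Shangguan, Zhang and Zhao~\cite{HSZZ} settled the asymptotics of the focal problem for a fixed length and a growing alphabet, and asked for the gap in~\eqref{eq:AH} to be narrowed. To our knowledge none of the bounds in~\eqref{eq:AH} has been improved for any $r\ge4$.

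Our main result confirms the belief of Alon and Holzman for all $r\ge4$, and shows that their upper bound nevertheless has the right order: both deficiencies are $\Theta(1/r)$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] For every $r\ge4$,
\[
R^{\ns}_r\le R^{\ff}_r\le 1-\frac{1}{\,r-1-\frac1{16}\lfloor\frac{r-1}{3}\rfloor\,}.
\]
\item[(b)] For all sufficiently large $r$ and all $n\ge n_0(r)$,
\[
g^{\ns}_r(n)\ge 2^{(1-40/r)n},\qquad g^{\ff}_r(n)\ge 2^{(1-12/r)n}.
\]
\item[(c)] The limit $\gamma=\lim_{r\to\infty}(r-1)(1-R^{\ff}_r)$ exists and satisfies $\frac{48}{47}\le\gamma\le12$. Moreover, $R^{\ff}_r\ge1-\frac{\gamma}{r-1}$ for every $r\ge3$.
\end{itemize}
\end{theorem}

Part (b) is of use only for large $r$. A separate argument improves the lower bounds in the whole range.

\begin{theorem}\label{thm:small}
The lower bound on $R^{\ns}_r$ in~\eqref{eq:AH} is strict for every $r\ge4$, and the lower bound on $R^{\ff}_r$ is strict for every $r\ge3$. In addition, $R^{\ns}_4\ge\frac19\log\frac{64}{13}$ and $R^{\ff}_3>0.2076$.
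\end{theorem}

The near-sunflower problem for $r=4$ was first treated by Alon, K\"orner and Monti~\cite{AKM}. Their lower bound and the upper bound of~\cite{AH} give $0.226<R^{\ns}_4\le 2/3$, whereas we obtain $0.255<R^{\ns}_4\le 31/47<0.66$. The focal problem for $r=3$ is that of $(2,1)$-separating codes, see K\"orner~\cite{K}. There Randriambololona~\cite{R} used algebraic geometry to raise the probabilistic bound $0.207518\ldots$ to $0.207565\ldots$, and Theorem~\ref{thm:small} goes slightly further. We do not improve the upper bound $R^{\ff}_3\le1/2$, and we do not determine $\gamma$ or any individual rate.

Several of our tools come from elsewhere. The construction for part (b) is a hierarchy of well separated clusters. These are obtained by ball growing, a technique of Awerbuch~\cite{Aw} that is familiar from metric Ramsey theory~\cite{BLMN,MN}. For near-sunflowers we also prescribe weights on blocks of coordinates, developing an idea of Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer~\cite{DEGKM}. Part (a) combines the projection argument of~\cite{AH} with Katona's shadow theorem~\cite{Ka} and an averaging of the kind used for witness sets~\cite{CRZ}. Theorem~\ref{thm:small} uses random coding over an inner code, as K\"orner and Marton~\cite{KM} did for perfect hashing; see also Li and Shi~\cite{LS}.

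Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:q} extends its focal part to arbitrary alphabets. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. In Section~\ref{sec:sun} we improve the lower bound in the Erd\H{o}s--Szemer\'edi problem, and Section~\ref{sec:open} discusses what remains open.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{The upper bound.}
Given a family $\FF$ and $x\in\FF$, a \emph{petal of $x$} is a set $x\sd y$ with $y\in\FF\setminus\{x\}$. Let $G_m(n)$ be the largest size of a family in $\{0,1\}^n$ in which no member has $m$ pairwise disjoint petals. Then $G_1(n)=1$ and $G_m(n)=g^{\ff}_{m+1}(n)$ for $m\ge2$. Put $p_m=1-\limsup_n\frac1n\log G_m(n)$, so that $p_1=1$.

\begin{lemma}\label{lem:sub}
All the $p_m$ are positive, and $1/p_{m+m'}\le1/p_m+1/p_{m'}$.
\end{lemma}

\begin{proof}
Let $I\subseteq[n]$ have size $a$. Consider the members of a family that do not have $m$ disjoint petals inside $I$. At most $G_m(a)$ of them share any given projection on $[n]\setminus I$. The same reasoning applies to $m'$ and $[n]\setminus I$, so
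\[
G_{m+m'}(n)\le2^{n-a}G_m(a)+2^aG_{m'}(n-a).
\]
If $p_m,p_{m'}>0$, the choice $a=\lfloor np_{m'}/(p_m+p_{m'})\rfloor$ gives $p_{m+m'}\ge p_mp_{m'}/(p_m+p_{m'})$. Positivity follows by induction from $p_1=1$.
\end{proof}

Starting from $p_1=1$ alone, the lemma returns the upper bound in~\eqref{eq:AH}. It is therefore enough to gain something for three petals. We use the following case of Katona's shadow theorem~\cite{Ka}: \emph{if $1\le t\le k$ and any two members of a family $\mathcal E$ of $k$-sets share at least $t$ elements, then at least $|\mathcal E|$ sets of size $k-t$ are contained in members of $\mathcal E$.}

\begin{proposition}\label{prop:four}
$g^{\ff}_4(n)=O(2^{31n/47})$.
\end{proposition}

\begin{proof}
Suppose that no member of $\FF\subseteq\{0,1\}^n$ has three disjoint petals, and that $n$ is large. For any set $S$ of coordinates:
\begin{itemize}
\item[(i)] at most $2^{n-|S|}$ members have no petal inside $S$;
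\item[(ii)] at most $2^{|S|}$ members have two disjoint petals inside $S$.
\end{itemize}
Indeed, the members in (i) have distinct projections on $[n]\setminus S$, and the members in (ii) have no petal inside $[n]\setminus S$. Note that (i) holds for every family.

Let $\ell=\lfloor4n/141\rfloor$. Fix disjoint sets of coordinates $V,W$ with $|V|=12\ell$ and $|W|=16\ell$, and a subset $V'\subseteq V$ of size $8\ell$. Let $\FF_0$ consist of the members having a petal inside $V$. We claim that for every $S\subseteq W$,
\begin{equation}\label{eq:pairs}
\bigl|\{(x,y)\in\FF_0^2:\ x\ne y,\ x\sd y\subseteq S\}\bigr|\le8n\,2^{12\ell+|S|}.
\end{equation}
To see this, split $\FF_0$ into classes according to the projection on $[n]\setminus S$. For $0\le j<|S|$, let $S_j$ be obtained from $S$ by deleting $j$ coordinates. In each class at most $2^j$ members have no petal inside $S_j$. So in a class whose size lies in $[2^{j+1},2^{j+2})$, at least half of the members have two disjoint petals inside $V\cup S_j$. By (ii), these classes have total size at most $2\cdot2^{12\ell+|S|-j}$, and hence contribute at most $8\cdot2^{12\ell+|S|}$ pairs. Summing over $j$ proves~\eqref{eq:pairs}.

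For $x\in\FF_0$ and a set $E\subseteq W$ of size $4\ell$, call $(x,E)$ \emph{good} if $x$ has a petal inside $V'\cup E$, and some $y\in\FF_0\setminus\{x\}$ satisfies $x\sd y\subseteq W\setminus E$. For each good pair fix one such vector $y=y(x,E)$. The sets $V$, $V'\cup E$ and $W\setminus E$ all have size $12\ell$. Applying (i) twice to $\FF$ and once to $\FF_0$, we find that every $E$ is in at least $|\FF|-3\cdot2^{n-12\ell}$ good pairs.

A good pair $(x,E)$ is of the \emph{first kind} if there is a good pair $(x,E')$ with $y(x,E')=y(x,E)$ and $|E\cap E'|\le\ell$. Otherwise it is of the \emph{second kind}.

Fix $E$, and let $(x,E)$ be of the first kind, with $E'$ and $y=y(x,E)$ as above. The petal $x\sd y$ lies in $W\setminus(E\cup E')$, and $x$ has another petal inside $V'\cup E'$. These two petals are disjoint. Both lie in $V'\cup(W\setminus E)\cup I$ whenever $E\cap E'\subseteq I\subseteq E$, and there are at least $\binom{3\ell}{\ell}$ such sets $I$ of size $2\ell$. By (ii), each of the $\binom{4\ell}{2\ell}$ possible sets $I$ serves at most $2^{22\ell}$ vectors $x$. Hence $E$ is in at most $2^{22\ell}\binom{4\ell}{2\ell}/\binom{3\ell}{\ell}$ pairs of the first kind.

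Now fix $x$ and $y$. The sets $E$ for which $(x,E)$ is of the second kind and $y(x,E)=y$ lie in $W\setminus(x\sd y)$, and any two of them share more than $\ell$ elements. By Katona's theorem their number is at most the number of $3\ell$-sets $D\subseteq W$ with $x\sd y\subseteq W\setminus D$. Summing over $(x,y)$ and applying~\eqref{eq:pairs} to each $S=W\setminus D$, we get at most $8n\,2^{25\ell}\binom{16\ell}{3\ell}$ pairs of the second kind in total.

Averaging over $E$ now gives
\begin{equation}\label{eq:three}
|\FF|\le3\cdot2^{n-12\ell}+2^{22\ell}\,\frac{\binom{4\ell}{2\ell}}{\binom{3\ell}{\ell}}+8n\,2^{25\ell}\,\frac{\binom{16\ell}{3\ell}}{\binom{16\ell}{4\ell}}.
\end{equation}
By Stirling's formula, up to polynomial factors the last two terms equal $2^{24\ell}$ times the $\ell$-th powers of
\[
\frac{16}{27}<0.593\qquad\text{and}\qquad\frac{2\cdot4^4\cdot12^{12}}{3^3\cdot13^{13}}<0.56,
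\]
respectively. As $2^{-3/4}>0.594$, both terms are $O(2^{93\ell/4})$. By the choice of $\ell$, all three terms in~\eqref{eq:three} are $O(2^{31n/47})$.
\end{proof}

Thus $1/p_3\le3-\frac1{16}$. Lemma~\ref{lem:sub} yields $1/p_m\le m-\frac1{16}\lfloor m/3\rfloor$, which is part (a) with $m=r-1$.

\paragraph{The lower bounds.}
If $x$ and $y$ have the same distance from a point $o$, then half of $x\sd y$ lies in $x\sd o$. On a small sphere, the petals of $x$ therefore compete for few coordinates, and even short petals cannot be numerous. We exploit this at many scales. The first lemma produces the clusters.

\begin{lemma}\label{lem:carve}
Let $0<\tau\le\frac12$, let $J$ be a positive integer, and put $t=\tau n/J$. Every $\FF\subseteq\{0,1\}^n$ contains disjoint subfamilies, called clusters, of total size at least $(e/\tau)^{-t}|\FF|$, such that vectors in different clusters are at distance greater than $t$, and each cluster lies within distance $\tau n$ of a member of $\FF$, called its base point.
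\end{lemma}

\begin{proof}
Pick $o\in\FF$ and let $B_j=\{x\in\FF:d(x,o)\le jt\}$. We have $|B_0|=1$ and $|B_J|\le(e/\tau)^{\tau n}$, so $|B_{j+1}|\le(e/\tau)^t|B_j|$ for some $j<J$. Make $B_j$ a cluster, delete $B_{j+1}$ from $\FF$, and repeat until nothing is left.
\end{proof}

The center of a near-sunflower need not belong to the family, so it might fail to lie on the sphere containing the members. The second lemma prevents this. Fix a positive integer $s$, and write $d_T$ for the distance restricted to a set $T$ of coordinates. Call a family \emph{$(T,o)$-balanced} if $d_T(\cdot,o)$ is constant on it, and takes the same value at every center of every near-sunflower of size greater than $s$ in the family. This property passes to subfamilies.

\begin{lemma}\label{lem:balance}
For every $T\subseteq[n]$ and $o\in\{0,1\}^n$, every $\FF\subseteq\{0,1\}^n$ has a $(T,o)$-balanced subfamily of size at least $2^{-2|T|/s}|\FF|/(8n^2)$.
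\end{lemma}

\begin{proof}
We may assume $T\ne\emptyset$. Let $h\ge0$ be minimal with $2^hs\ge|T|$. For $0\le k\le h$, cut $T$ into consecutive \emph{$k$-blocks} of length $2^ks$, the last of which may be shorter. For $k\ge1$ each $k$-block is a union of at most two $(k-1)$-blocks, and $T$ is the only $h$-block.

Color $x$ by the value $d_T(x,o)$ together with the residues of $d_B(x,o)$ modulo $2^{k+1}$, for all $k$ and all $k$-blocks $B$. Given the residues on the smaller blocks, each new residue has two possible values. There are at most $2|T|/s+h+1$ blocks and $2^h\le2n$, so there are at most $8n^2\,2^{2|T|/s}$ colors. We show that each color class is balanced.

Take a near-sunflower of size greater than $s$ in one class, with members $x^{(j)}$ and center $z$, and put $\Delta_j(B)=d_B(x^{(j)},o)-d_B(z,o)$. We prove by induction on $k$ that for every $k$-block $B$, some $\Delta_j(B)$ is zero and all of them are divisible by $2^{k+1}$. All the $\Delta_j(B)$ are divisible by $2^k$, trivially if $k=0$ and by induction otherwise. Since the petals are disjoint,
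\[
\sum_j|\Delta_j(B)|\le|B|\le2^ks .
\]
So at most $s$ of the $\Delta_j(B)$ are nonzero, and one of them vanishes. The members have the same color, so the others are divisible by $2^{k+1}$. Finally, the case $B=T$ gives $d_T(z,o)=d_T(x^{(j)},o)$ for some $j$, and hence for all $j$.
\end{proof}

We now set the parameters. For $k\ge1$ let
\[
\tau_k=2^{-7k},\qquad L_k=\log(e/\tau_k),\qquad c_k=2\tau_k,
\]
and let $c_0=1$. Put $\beta_k=\sqrt{c_kL_{k+1}}$ for $k\ge0$. Then $\beta_0<2.906$, $\beta_1<0.492$, and $\beta_{k+1}<\beta_k/9$ for $k\ge1$. Hence $\sigma=\sum_{k\ge0}\beta_k<3.46$. For a large number $u$, to be chosen in terms of $r$, define
\[
K=\lceil\log u\rceil,\qquad J_k=\Bigl\lceil u\,\tau_{k+1}\sqrt{L_{k+1}/c_k}\,\Bigr\rceil,\qquad t_k=\frac{\tau_{k+1}n}{J_k}\qquad(0\le k<K).
\]
As $u\to\infty$ we have
\begin{equation}\label{eq:param}
\begin{aligned}
A&:=\sum_{k<K}\frac{c_kn}{t_k}\le\sigma u+\sum_{k<K}\frac{c_k}{\tau_{k+1}}=(\sigma+o(1))u,\\
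\lambda&:=\sum_{k<K}\frac{t_kL_{k+1}}{n}+\tau_KL_K\le\frac{\sigma+o(1)}{u}.
\end{aligned}
\end{equation}

The only cluster of level $0$ is $\{0,1\}^n$. For $k=0,\dots,K-1$, apply Lemma~\ref{lem:carve} with $\tau_{k+1}$ and $J_k$ to each cluster of level $k$. Thin each of the new clusters, losing a factor of at most $n+1$, so that all its members have the same distance from its base point. The results are the clusters of level $k+1$. At the end, keep one vector from each cluster of level $K$, losing a factor of at most $2^{\tau_KL_Kn}$. The final family $\FF$ satisfies
\[
|\FF|\ge2^{(1-\lambda)n-O(\log n)},
\]
where the implied constant depends on $u$.

Suppose that $x\in\FF$ has $r-1$ disjoint petals. To each of these petals $x\sd y$ assign the last level $k<K$ at which $x$ and $y$ share a cluster. Then $|x\sd y|>t_k$. At most $n/t_0$ petals have level $0$. If $k\ge1$ and $o$ is the base point of the level $k$ cluster of $x$, then every petal of level $k$ has half of its elements in $x\sd o$, a set of size at most $\tau_kn$. So at most $c_kn/t_k$ petals have level $k$, and altogether $r-1\le A$.

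Take $u=r/3.46$. For large $r$, \eqref{eq:param} gives $A<r-1$ and $\lambda\le3.46^2/r<12/r$. This proves the focal bound in part (b).

For near-sunflowers we replace the thinning by a stronger one, which makes every cluster of positive level $([n],o)$-balanced with respect to its base point $o$. At level $1$ we apply Lemma~\ref{lem:balance} with $T=[n]$. Next, consider a cluster with base point $o'$ that has just been cut out of a balanced cluster of level $k\ge1$ with base point $o$. Since $o'$ belongs to the latter cluster, the set $T=o\sd o'$ has size at most $\tau_kn$. For every vector $v$,
\[
d(v,o')=d(v,o)+|T|-2d_T(v,o).
\]
The new cluster is already $([n],o)$-balanced, so making it $(T,o)$-balanced also makes it $([n],o')$-balanced. By Lemma~\ref{lem:balance} this costs a factor of at most $8n^2\,2^{2\tau_kn/s}$. As $2(1+\sum_k\tau_k)<2.016$, the final family now satisfies
\[
|\FF|\ge2^{(1-\lambda-2.016/s)n-O(\log n)}.
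\]

Assume that $r>2A+s$, and suppose that $\HH_0\subseteq\FF$ is a near-sunflower of size $r$ with center $z$. Let $\HH_{k+1}$ consist of the members of $\HH_k$ whose petals have size at most $t_k/2$. We show by induction on $k\le K$ that $\HH_k$ lies in one cluster of level $k$, and that
\[
|\HH_k|\ge r-2\sum_{i<k}\frac{c_in}{t_i}>s.
\]
This is clear for $k=0$. Assume it for some $k<K$. Any two members of $\HH_{k+1}$ are at distance at most $t_k$, so they share a cluster of level $k+1$. If $k=0$, at most $2n/t_0$ members are discarded. If $k\ge1$, let $o$ be the base point of the cluster containing $\HH_k$. This cluster is balanced and $|\HH_k|>s$, so $d(z,o)=d(x,o)\le\tau_kn$ for all $x\in\HH_k$. Each petal therefore has half of its elements in $z\sd o$, and at most $4\tau_kn/t_k=2c_kn/t_k$ members are discarded. This completes the induction. It follows that a cluster of level $K$ contains two members of $\FF$, a contradiction.

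Take $u=r/9$ and $s=\lfloor0.23r\rfloor$. For large $r$ we have $2A+s\le0.999r$ and $\lambda+2.016/s\le(31.14+8.8)/r<40/r$. This completes part (b).

\paragraph{The limit.}
By Lemma~\ref{lem:sub} and Fekete's lemma, $mp_m$ converges to $\gamma=\sup_m mp_m$. Proposition~\ref{prop:four} gives $\gamma\ge3p_3\ge48/47$, and part (b) gives $\gamma\le12$. This proves part (c). \hfill$\square$

\section{Focal families over larger alphabets}\label{sec:q}

The definition of a focal family in terms of disjoint petals makes sense in $[q]^n$. Let $R_{q,r}$ be the corresponding rate, with logarithms to base $q$. The bounds of~\cite{AH} read
\[
1\le(r-1)(1-R_{q,r})\le\log_q\bigl((q-1)(r-1)+1\bigr).
\]
We show that the left inequality is strict for every alphabet when $r\ge4$, but becomes asymptotically tight as $q$ grows, uniformly in $r$.

\begin{theorem}
For $q\ge2$ and $r\ge4$ we have
\[
1<(r-1)(1-R_{q,r})\le\gamma_q,
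\]
where $\gamma_q=\lim_{r\to\infty}(r-1)(1-R_{q,r})$ exists and is finite. As $q\to\infty$, $\gamma_q=1+O\bigl(\frac{\log\log q}{\log q}\bigr)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sub} holds with $q$ in place of $2$. So the limit exists and equals the supremum, and for the strict inequality it suffices to treat $r=4$.

Repeat the proof of Proposition~\ref{prop:four} with $a=8q$, $|V|=a\ell$, $|V'|=(a-4)\ell$ and $|W|=(a+4)\ell$. The bounds in (i) and (ii) become $q^{n-|S|}$ and $q^{|S|}$. Grouping the class sizes into the intervals $[2q^j,2q^{j+1})$ turns the right side of~\eqref{eq:pairs} into $4qn\,q^{a\ell+|S|}$. In place of~\eqref{eq:three} we obtain
\[
|\FF|\le3q^{n-a\ell}+q^{(2a-2)\ell}\frac{\binom{4\ell}{2\ell}}{\binom{3\ell}{\ell}}+4qn\,q^{(2a+1)\ell}\frac{\binom{(a+4)\ell}{3\ell}}{\binom{(a+4)\ell}{4\ell}}.
\]
The last ratio is at most $(4/a)^\ell$, so for $\ell$ linear in $n$ the last two terms are $O(q^{2a\ell}(2/3)^\ell)$. Taking $\ell=\lfloor n/(3a-\log_q\frac32)\rfloor$ gives $R_{q,4}<2/3$.

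For the construction, a ball of radius $\tau n$ has at most $(eq/\tau)^{\tau n}$ points, so Lemma~\ref{lem:carve} holds with $eq/\tau$ in place of $e/\tau$. If $d(x,o)=d(y,o)$, then at least half of $x\sd y$ lies in $x\sd o$, which is all that the focal argument needs. Use that argument with $\tau=(2\log q)^{-2}$, $\tau_k=\tau^k$ and $L_k=\log_q(eq/\tau_k)$. For fixed $q$ the estimates~\eqref{eq:param} remain valid, and yield $\gamma_q\le\sigma^2$. With $\eta=\log_q(e/\tau)$ we have $L_k\le k(1+\eta)$, so
\[
\sigma\le\sqrt{1+\eta}\,\Bigl(1+\sum_{k\ge1}\sqrt{2(k+1)\tau^k}\Bigr).
\]
This is finite, and is $1+O(\log\log q/\log q)$ as $q\to\infty$.
\end{proof}

\section{Improved lower bounds for every size}\label{sec:small}

Consider either of the two binary problems, and write $r$ vectors as the rows of a matrix, with the focus first in the focal case. Distinct vectors form the forbidden configuration exactly when every column is one of $w$ \emph{allowed} columns, where $w=2r+2$ for near-sunflowers and $w=2r$ for focal families. The lower bounds in~\eqref{eq:AH} come from the uniform distribution on vectors. We reweight it on blocks of a fixed length $b$.

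\begin{lemma}\label{lem:inner}
Let $f\colon\{0,1\}^b\to[0,\infty)$ have average $\bar f>0$. Let $X_0,\dots,X_{r-1}$ be the rows of a matrix with $b$ independent, uniformly random allowed columns, and put $\Lambda=\bar f^{-r}\,\E\prod_jf(X_j)$. Then the rate is at least
\[
1-\frac{\log(w/2)}{r-1}+\frac{\log(1/\Lambda)}{(r-1)b}.
\]
\end{lemma}

\begin{proof}
Let $n=bN$, and let $\pi$ be the distribution under which the $N$ blocks of a vector are independent, each with law proportional to $f$. The probability that $r$ independent samples have only allowed columns is $P=((w/2^r)^b\Lambda)^N$. This event occurs whenever the first $r-1$ samples coincide. Hence, by Jensen's inequality,
\[
P\ge\sum_x\pi(x)^{r-1}\ge\Bigl(\sum_x\pi(x)^2\Bigr)^{r-2},
\]
and so $\sum_x\pi(x)^2\le P^{1/(r-1)}$. Draw $M=\lfloor P^{-1/(r-1)}/4\rfloor$ samples. Delete one sample from each equal pair and from each $r$-tuple with only allowed columns. The expected number of deletions is at most $M^2P^{1/(r-1)}+M^rP\le M/2$, and the bound follows.
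\end{proof}

To prove Theorem~\ref{thm:small} we exhibit functions with $\Lambda<1$.

\paragraph{Near-sunflowers.}
For $r=4$, let $f$ be the indicator of $\{000,011,101,110\}$. The three coordinates split these four words into pairs in all three ways. So a quadruple of them has only allowed columns exactly when some word occurs at least three times. This has probability $52/256=13/64$, giving $R^{\ns}_4\ge\frac19\log\frac{64}{13}$.

For $r\ge5$, write the entries as $\pm1$. Let $\theta=\pi/(r-2)$ and $f(x)=1+\cos(\theta\sum_ix_i)$. Then $\bar f=1+\cos^b\theta$ and
\[
\E\prod_jf(X_j)=\sum_{\epsilon\in\{0,\pm1\}^r}2^{-|\epsilon|}\varphi(\epsilon)^b,\qquad
\varphi(\epsilon)=\frac1{r+1}\operatorname{Re}\Bigl[e^{i\theta\sum_j\epsilon_j}\Bigl(1+\sum_je^{-2i\theta\epsilon_j}\Bigr)\Bigr],
\]
where $|\epsilon|$ counts the nonzero entries. Put $\delta=1-\cos2\theta$ and $\rho=1-\delta/(r+1)$. For $\epsilon=\pm(1,\dots,1)$ we have $\varphi(\epsilon)=-\rho$. We check that $|\varphi(\epsilon)|<\rho$ for every other nonzero $\epsilon$.

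If $|\epsilon|=1$, then $\varphi(\epsilon)=\cos\theta\le1-\delta/4<\rho$. Otherwise, the inner parenthesis is a sum of $r+1$ unit vectors, no value occurring more than $r-1$ times. At least $2(r-1)$ pairs of these vectors are therefore unequal. Each such pair has inner product at most $1-\delta$, because $\theta\le\pi/3$. So the squared modulus of the sum is at most
\[
(r+1)^2-4(r-1)\delta<(r+1-\delta)^2,
\]
as required. Consequently $\Lambda=1-(2^{1-r}+o(1))\rho^b<1$ for large odd $b$.

\paragraph{Focal families with $r\ge4$.}
Again use entries $\pm1$. Let $\mu=(r-1)(r-2)/r$, which is greater than $1$, and put
\[
f(x)=F\Bigl(b^{-1/2}\sum_ix_i\Bigr),\qquad F(v)=1+\tfrac12\cos(Tv)-\tfrac12\cos(\mu Tv),
\]
where $T$ is a large constant. Expand the product $\prod_jf(X_j)$ into exponentials, indexed by $t=(t_0,\dots,t_{r-1})\in\{0,\pm1,\pm\mu\}^r$. By the central limit theorem, as $b\to\infty$ the expectation of the exponential indexed by $t$ tends to $e^{-T^2Q(t)/2}$. Here $Q(t)$ is the variance of the inner product of $t$ with a random allowed column:
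\[
Q(t)=\Bigl(t_0+\frac{r-2}{r}\sum_{j\ge1}t_j\Bigr)^2+\frac4{r^2}\Bigl(\sum_{j\ge1}t_j^2+\sum_{1\le i<j}(t_i-t_j)^2\Bigr).
\]

Let $t\ne0$, and suppose that exactly $k$ of $t_1,\dots,t_{r-1}$ are nonzero. If $k=0$, then $Q(t)\ge1>4(r-1)/r^2$. If $k\ge1$, then $Q(t)\ge4k(r-k)/r^2\ge4(r-1)/r^2$. Equality throughout requires that $k\in\{1,r-1\}$, that the $k$ nonzero entries have a common value $\pm1$, and that $t_0=\mp k(r-2)/r$. For $k=1$ this value of $t_0$ is not available. So the minimum of $Q$ over nonzero $t$ is attained only at $\pm(-\mu,1,\dots,1)$, and these two terms have coefficient $-4^{-r}$. Also $\lim_b\bar f=1+O(e^{-T^2/2})$. Hence, as $T\to\infty$,
\[
\lim_{b\to\infty}\Lambda=1-(2\cdot4^{-r}+o(1))\,e^{-2(r-1)T^2/r^2}.
\]
Choosing first $T$ and then $b$ large gives $\Lambda<1$.

\paragraph{Focal families with $r=3$.}
Let $b=30$, and let $f$ be the indicator that the number of ones is divisible by $6$. Expanding in sixth roots of unity gives $6\bar f=1-2(3/4)^{15}+2^{-29}$, and so $(6\bar f)^3>0.92194$. Similarly,
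\[
6^3\,\E\prod_jf(X_j)=\sum_{t\in\mathbb Z_6^3}(-1)^{v_0}\Bigl(\frac13\sum_{j=0}^2\cos\frac{\pi v_j}{6}\Bigr)^{30},
\]
where $v_0=t_0+t_1+t_2$, $v_1=v_0-2t_1$ and $v_2=v_0-2t_2$. The triple $(v_0,v_1,v_2)$ runs once through the triples in $\mathbb Z_{12}^3$ with entries of equal parity, taken up to adding $(6,6,6)$.

Among the $108$ even triples, the average of the cosines has absolute value $1$ once, $5/6$ six times, $2/3$ twelve times, and at most $1/2$ in the other cases. The odd triples make nonpositive contributions, and for eight of them the absolute value is $\sqrt3/2$. So the sum is at most
\[
1+6(5/6)^{30}+12(2/3)^{30}+89\cdot2^{-30}-8(3/4)^{15}<0.91844.
\]
Thus $\Lambda<0.99621$, and Lemma~\ref{lem:inner} gives $R^{\ff}_3>0.207518+0.000091>0.2076$. This completes the proof of Theorem~\ref{thm:small}. \hfill$\square$

\section{Ordinary sunflowers}\label{sec:sun}

The best previous lower bound in the Erd\H{o}s--Szemer\'edi problem for large $r$ is $(2-O(\frac{\log\log r}{r}))^n$, due to Deuber et al.~\cite{DEGKM}. The upper bound of~\cite{BHL} was improved to $(2-\Omega(r^{-2}))^n$ by Costa and Della Fiore~\cite{CD}. Every sunflower is a near-sunflower, so Theorem~\ref{thm:main}(b) removes the factor $\log\log r$. Lemma~\ref{lem:balance} alone does this with a better constant.

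\begin{corollary}
For $r\ge3$ and $n\ge1$ there is a family of at least $2^{(1-\frac2{r-1})n}/(8n^2)$ subsets of $[n]$ with no sunflower of size $r$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:balance} to $\{0,1\}^n$ with $T=[n]$, $o=\emptyset$ and $s=r-1$. The common intersection of a sunflower is a center. In the balanced family it would have the same cardinality as each member, and so all the members would be equal.
\end{proof}

\section{The remaining gaps}\label{sec:open}

The main question left open is whether $R^{\ff}_3<1/2$. Proposition~\ref{prop:four} gains by sharing the coordinates that one petal leaves unused between two further petals, so its proof does not apply when there are only two petals in all.

It would also be interesting to find $\gamma$, and to decide whether $(r-1)(1-R^{\ns}_r)$ converges. We have not optimized the constants $\frac{48}{47}$, $12$ and $40$.

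Linear codes cannot help with these two questions, because for them the logarithm is necessary. Let $\FF$ be a subspace of codimension $pn$, with $p$ small and $n$ large. By the Hamming bound, any set of at least $n/2$ coordinates supports a nonzero word of $\FF$ of weight $O(pn/\log(1/p))$. Choosing such words greedily gives $\Omega(p^{-1}\log(1/p))$ of them with disjoint supports, and together with the zero word these form a focal family. So a subspace with no focal family of size $r$ has $p=\Omega((\log r)/r)$.

\end{document}
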